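# Three-dimensional mediators of triplet pairing at every filling except one half

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Fermi gas in a three-dimensional lattice induces an interaction between atoms confined to one of its planes. For $SU(2)$ fermions on a square lattice, this interaction is known to favor $p$-wave triplet pairing at sufficient doping and $d$-wave singlet pairing closer to half filling. We show that, at leading order in weak coupling, the $p$-wave phase can be extended to every filling except one half. One mediator species is enough, and the singlet coupling constants can be made an arbitrarily small fraction of the triplet one. We also prove that mediators with tunable density and hopping anisotropy approximate every square-symmetric interaction, whereas density alone does not suffice. As a consequence, any analytic gap function, including a chiral triplet of any odd winding number, can be made the leading instability. Finally, we prove that the exception at half filling cannot be removed by any spin-independent interaction.

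## I. Introduction

The order parameter of a fermionic superfluid inherits the spin and orbital structure of its pairs. Triplet pairs give rise to the textures of superfluid $^3$He [1] and, in two dimensions, to vortices that bind Majorana modes [2]. They are hard to produce in a spin-balanced gas, because a density-density attraction that binds a triplet usually binds some singlet more strongly.

Mixed-dimensional mixtures offer control over this competition, since a three-dimensional (3D) gas mediates a tunable interaction between two-dimensional (2D) fermions. Early proposals excluded singlets by polarizing the 2D gas [3–5]. Okamoto *et al.* [6] treated the spin-balanced case and found little room for triplets. Kelly and Tsai [7] then compensated the mediated on-site attraction with a contact repulsion and found a broad $p$-wave phase. That phase gives way to $d$-wave pairing for $|\mu_2|\lesssim0.8\,t_2$, where $\mu_2$ and $t_2$ are the 2D chemical potential and hopping. They also argued, by counting parameters, that the densities of sufficiently many mediators can be tuned to give any symmetric interaction.

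Fermion-mediated interactions have since been observed [8]. Argüello-Luengo *et al.* [9] showed numerically that superlattices and trap anisotropy reshape them, and can even cancel the nearest-neighbor term. The pairing problem with a nearest-neighbor attraction put in by hand has a long history [10]. Recent Monte Carlo studies on finite lattices find dominant $p$-wave correlations at intermediate coupling, using diagonal hopping [11] or spin-dependent hopping [12]. For spinless fermions, a second-neighbor repulsion has been used to counteract phase separation [13]. To our knowledge, it has not been determined which fillings admit mediated triplet pairing of $SU(2)$ fermions, or which interactions and gap functions can be reached.

In this paper we answer these questions at leading order in weak coupling. The main result is that one mediator species produces $p$-wave pairing at any filling other than one half. The mechanism is a third-neighbor repulsion. On the Fermi surface its $d$-wave form factor is proportional to the nearest-neighbor one, but its $p$-wave form factor is not. It can therefore cancel the $d$-wave attraction and leave a $p$-wave attraction behind.

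We construct the required interactions, and characterize those that are attainable, in Section II. Section III derives the triplet instability, and Section IV extends it to arbitrary gap functions. Section V proves the obstruction at half filling. We end with a discussion of the range of validity.

## II. Design of 2D Interactions with 3D Mediators

The 2D fermions have dispersion $\varepsilon_k=-2t_2(\cos k_x+\cos k_y)-\mu_2$ and contact interaction $U_2$. We label the filling by $c=-\mu_2/2t_2\in(-2,2)$, so that $c=0$ is half filling.

Each mediator is a spinless Fermi gas on $\mathbb Z^3$ at zero temperature. It has chemical potential $\mu$ and one-particle Hamiltonian $h=-tA+h_z$, where $A$ is the adjacency matrix of the square lattice and $h_z$ describes hopping between layers. It couples with strength $g$ to the 2D density in the layer $z=0$.

As in Ref. [7], we keep the static interaction at second order in $g$ and absorb one-body terms into $\mu_2$. This gives

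$$H_{\rm int}=V_0\sum_r n_{r\uparrow}n_{r\downarrow}+\frac12\sum_{r\ne r'}V_{r-r'}n_rn_{r'},\qquad V_r=U_2\delta_{r,0}-\sum_i g_i^2\chi_r^{(i)},\tag{1}$$

where $i$ runs over the mediators and

$$\chi_r(\mu)=-\frac1\pi\,{\rm Re}\int_0^\infty\! d\omega\,G_r(\mu+i\omega)^2=\iint d\rho_r(E)\,d\rho_r(E')\,\frac{\Theta(\mu-E)-\Theta(\mu-E')}{E'-E}.\tag{2}$$

Here $G_r(\zeta)=((\zeta-h)^{-1})_r=\int d\rho_r(E)/(\zeta-E)$, and $(X)_r$ denotes the matrix element of $X$ between the origin and the site $r$ of the layer $z=0$.

For $r=(x,y)$ we write $|r|=|x|+|y|$. A *shell* is an orbit of the point group $D_4$. The values of $V$ on the shells of $(1,0)$, $(1,1)$ and $(2,0)$ are called $V_1$, $V_2$ and $V_3$. All interactions below are real and $D_4$ symmetric. Since $U_2$ sets $V_0$ freely, we measure interactions by $\|V\|=\sum_{r\ne0}|V_r|$.

### A. A sum rule

We call a mediator *tetragonal* if $h_z$ is a uniform chain with hopping $\kappa t>0$, and *cubic* if $\kappa=1$. For these mediators we set $t=1$.

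We first check that $\chi$ is summable. We have $G_r(\zeta)=(a(\zeta+A))_r$ with $a(\zeta)=(\zeta^2-4\kappa^2)^{-1/2}$, and

$$|a(\zeta)|^2\le\frac1{4\kappa}\left(\frac1{|\zeta-2\kappa|}+\frac1{|\zeta+2\kappa|}\right).$$

The square-lattice density of states is square integrable. The Parseval identity and the Cauchy–Schwarz inequality therefore give $\sum_r|G_r(\mu+i\omega)|^2\le C\min(\omega^{-1/2},\omega^{-2})$. The bound $|a'|\le\omega^{-2}$ gives $\sum_r|r|^2|G_r|^2\le C\omega^{-4}$. By Hölder's inequality,

$$\sum_r|r|^{1/4}|G_r(\mu+i\omega)|^2\le C\min(\omega^{-15/16},\omega^{-9/4}).\tag{3}$$

The right side is integrable and independent of $\mu$. Thus $\sum_r|r|^{1/4}|\chi_r|$ is bounded, and $\chi(\mu)$ is continuous in the norm $\|\cdot\|$. It vanishes when $\mu$ lies outside the band.

Integrating the second form of Eq. (2) against $e^{\tau\mu}$ yields

$$\int d\mu\,e^{\tau\mu}\chi_r(\mu)=\int_0^1du\,(e^{u\tau h})_r\,(e^{(1-u)\tau h})_r,\tag{4}$$

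or equivalently $(n+1)\int\mu^n\chi_r\,d\mu=\sum_{j+l=n}(h^j)_r(h^l)_r$. Moment identities of this type are known from the theory of exchange in transition metals [14]. We use them as a design tool.

### B. A three-shell interaction

The interaction needed in Section III is

$$V^c:\qquad (V_1,V_2,V_3)=v\,(-4c^2,\,4,\,1),\qquad V_r=0\ \text{ for }|r|>2,\qquad v>0.\tag{5}$$

**Result 1.** *Let $|c|<2$ and $\delta>0$. An interaction with $\|V-V^c\|\le\delta v$, for some $v>0$, is produced by each of the following:*

*(a) finitely many cubic mediators that differ only in $\mu$ and $g$;*

*(b) a single mediator whose layer $z=0$ is weakly linked to the two adjacent layers.*

For (a), we count walks on the cubic lattice. There are 15 three-step walks to a nearest neighbor, two two-step walks to $(1,1)$, and one to $(2,0)$. On the first three shells, Eq. (4) then gives

$$\int\chi\,d\mu=(0,0,0),\qquad 3\int\mu^2\chi\,d\mu=(1,0,0),\qquad 5\int\mu^4\chi\,d\mu=(30,4,1).$$

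All three integrals vanish for $|r|>2$. The weight

$$w(\mu)=v\left[3240+(90+12c^2)\mu^2-5\mu^4\right]=v\left[5(36-\mu^2)(18+\mu^2)+12c^2\mu^2\right]\tag{6}$$

is nonnegative on the band $[-6,6]$, and $-\int w\chi_r\,d\mu=V_r^c$ exactly for every $r\neq0$. A Riemann sum for this integral is a finite mixture with $g_i^2=w(\mu_i)\,\Delta\mu$. These sums converge in norm because $\chi$ is continuous.

For (b), let $h_z$ have hopping $t_z$, except on the two bonds that touch $z=0$, where the hopping is $\eta t_z$ with $\eta\le1/2$. We choose units in which $2\eta^2t_z=1$. Eliminating the two half-chains gives $G_r(\zeta)=(a(\zeta+tA))_r$, now with

$$a(\zeta)=\frac1{(1-\eta^2)\zeta+i\sqrt{1-\eta^4\zeta^2}}.\tag{7}$$

In the region $|{\rm Re}\,\zeta|<2$, ${\rm Im}\,\zeta>-1/2$, the real part of the square root is at least $\sqrt3/2$. Hence $a$ is analytic there and $|a|\le3/(1+{\rm Im}\,\zeta)$. For $|\mu|\le1$ and $\omega\ge0$, Cauchy's estimate bounds the Taylor coefficients $a_j=a^{(j)}/j!$ by $|a_j(\mu+i\omega)|\le4^{j+1}/(1+\omega)$. Therefore

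$$\chi_r=\sum_{j,l\ge0}t^{j+l}\,\mathcal I_{jl}\,(A^j)_r(A^l)_r,\qquad \mathcal I_{jl}=-\frac1\pi\,{\rm Re}\int_0^\infty a_j(\mu+i\omega)\,a_l(\mu+i\omega)\,d\omega .\tag{8}$$

Since $\sum_r|(A^j)_r(A^l)_r|\le4^{j+l}$, this series converges in norm for $t<1/16$, and $\chi_r$ decays exponentially in $|r|$.

For $r\ne0$, only terms with $j,l\ge1$ and $j+l$ even contribute. Up to a remainder of norm $O(g^2t^6)$, which includes all longer distances,

$$V_1=-g^2\left(t^2\mathcal I_{11}+18t^4\mathcal I_{13}\right),\qquad V_2=4v,\qquad V_3=v\equiv-g^2t^4\mathcal I_{22}.\tag{9}$$

As $\eta\to0$, $a(\zeta)$ tends to $1/(\zeta+i)$. By dominated convergence, uniformly for $\mu\in[1/2,1]$,

$$\mathcal I_{11}\to\frac{3\mu^2-1}{3\pi(1+\mu^2)^3},\qquad \mathcal I_{22}\to\frac{5\mu^4-10\mu^2+1}{5\pi(1+\mu^2)^5}.\tag{10}$$

Fix $\eta$ small enough that $\mathcal I_{22}<0$ on this interval and $\mathcal I_{11}(1/2)<0<\mathcal I_{11}(1)$. Then $v>0$. For small $t$, the quantity $V_1+4c^2v=-g^2t^2[\mathcal I_{11}+O(t^2)]$ changes sign on the interval. At its zero,

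$$\|V-V^c\|\le Ct^2v,\tag{11}$$

with $C$ and $\eta$ independent of $c$. This proves (b). Physically, the mediator density is tuned to just beyond the point where the nearest-neighbor interaction turns attractive.

### C. Arbitrary interactions

**Result 2.** *(a) Let $\kappa$ range over any open interval of positive numbers. Finite mixtures of tetragonal mediators approximate, in norm, every $V$ with $\|V\|<\infty$. Any prescribed values on $n$ off-site shells are obtained exactly with at most $n$ mediators.*

*(b) For cubic mediators of any number, density, hopping and coupling, the values of $V$ on the shells with $1\le|r|\le N$ lie in a fixed subspace of dimension at most $45(2N+1)$.*

There are more than $N^2/4$ such shells. Part (b) thus shows that the parameter counting of Ref. [7] fails at long range for cubic-lattice fermions. Part (a) shows that one additional control repairs it.

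To prove (a), note that the attainable off-site interactions form a convex cone. Suppose that it is not dense. By the Hahn–Banach theorem there is a bounded, symmetric, nonzero sequence $b_r$, $r\ne0$, such that $\Phi(\mu,\kappa)=\sum_rb_r\chi_r\ge0$ for all $\mu$ and all allowed $\kappa$. Equation (4) at $\tau=0$ gives $\int\Phi\,d\mu=0$, so $\Phi\equiv0$ by continuity.

Let $I_n$ be the modified Bessel functions, and define

$$B_r(s)=I_{|x|}(2s)I_{|y|}(2s),\qquad \Psi(s,s')=\sum_rb_rB_r(s)B_r(s').$$

Since $(e^{sh})_r=(-1)^{|r|}B_r(s)I_0(2\kappa s)$, Eq. (4) becomes

$$\int_0^1du\,\Psi\big(u\tau,(1-u)\tau\big)\,I_0(2\kappa u\tau)\,I_0\big(2\kappa(1-u)\tau\big)=0 .\tag{12}$$

The left side is entire in $\kappa$, so its Taylor coefficients vanish. Hence $\Psi(u\tau,(1-u)\tau)$ is orthogonal on $[0,1]$ to each polynomial

$$p_m(u)=\sum_{i=0}^m\frac{u^{2i}(1-u)^{2m-2i}}{[\,i!\,(m-i)!\,]^2}.$$

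Each $p_m$ has degree exactly $2m$ and is invariant under $u\to1-u$. Together they span all polynomials with that symmetry. The function $\Psi(u\tau,(1-u)\tau)$ has the same symmetry, so $\Psi\equiv0$.

Let $N$ be the smallest $|r|$ with $b_r\ne0$. For $x,y\ge0$ with $x+y=N$, the Bessel product formula reads

$$B_r(s)=\sum_{m\ge0}\binom{N+2m}{m}\frac{s^{N+2m}}{(m+x)!\,(m+y)!}.$$

Extracting the coefficient of $s^Ns'^{\,N+2m}$ in $\Psi$ gives

$$\sum_{0\le y\le N/2}\beta_y\prod_{i=1}^{y}\frac{m+N+1-i}{m+i}=0\qquad(m=0,1,2,\dots),\tag{13}$$

where $\beta_y$ is a positive multiple of $b_{(N-y,y)}$ that does not depend on $m$. The left side is a rational function of $m$, so it vanishes identically.

Let $Y$ be the largest $y$ with $\beta_y\ne0$. If $Y=0$, Eq. (13) is already a contradiction. If $Y\ge1$, the term $y=Y$ has a pole at $m=-Y$ that no other term has, which is again a contradiction. The cone is therefore dense.

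Its projection on $n$ shells is a dense convex cone in $\mathbb R^n$, and hence all of $\mathbb R^n$. By Carathéodory's theorem, each point is a positive combination of at most $n$ generators. This proves (a).

For (b), we use the known fact that cubic-lattice Green functions reduce to finitely many integrals [15]. We need a bound on degrees, so we derive the reduction. For ${\rm Re}\,\zeta>6$,

$$G_r(\zeta)=(-1)^{|r|}\int_0^\infty e^{-\zeta s}B_r(s)I_0(2s)\,ds .$$

Let $\mathbf Y(s)$ have components $I_0(2s)^{3-j}I_1(2s)^j$ for $j=0,\dots,3$. The recurrence $I_{n+1}(2s)=I_{n-1}(2s)-(n/s)I_n(2s)$ expresses $B_rI_0$, for $|r|\le N$, as a linear combination of the components of $s^{-k}\mathbf Y$ with $0\le k\le N$. Moreover $\mathbf Y'=(\mathsf M-\mathsf D/s)\mathbf Y$, where $\mathsf M$ is constant and $\mathsf D={\rm diag}(0,1,2,3)$.

Let $\mathbf C_k(\zeta)$ be the finite part of $\int_\epsilon^\infty e^{-\zeta s}s^{-k}\mathbf Y\,ds$ as $\epsilon\to0$. Integration by parts gives

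$$(k+\mathsf D)\,\mathbf C_{k+1}=(\mathsf M-\zeta)\,\mathbf C_k+\mathbf q_k(\zeta).\tag{14}$$

Here $\mathbf q_k$ is the coefficient of $\epsilon^k$ in $e^{-\zeta\epsilon}\mathbf Y(\epsilon)$, a polynomial of degree at most $k$. The matrix $k+\mathsf D$ is invertible for $k\ge1$.

Every $G_r$ with $|r|\le N$ is therefore a combination of nine fixed functions, namely $1$ and the components of $\mathbf C_0$ and $\mathbf C_1$, with polynomial coefficients of degree at most $N$. The squares $G_r^2$ then span a space of dimension at most $45(2N+1)$. Each linear relation among them extends to all nonreal $\zeta$ by analyticity, and to $\chi_r(\mu)$ by Eq. (2). Changing $t$ only rescales $\mu$ and $\chi$. This proves (b).

## III. Weak-Coupling Analysis of the Triplet Instability

The shift $k\to k+(\pi,\pi)$ maps $c$ to $-c$ and preserves momentum transfers and parity, so we take $0<c<2$. We abbreviate $c_x=\cos k_x$ and $s_x=\sin k_x$, and likewise for $y$. The Fermi surface $\mathcal F$ is the curve $c_x+c_y=c$, with measure $d\sigma=\delta(\varepsilon_k)\,d^2k/(2\pi)^2$. The Cooper operator on $L^2(\mathcal F,d\sigma)$ is

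$$(K\Delta)(k)=-\int V(k-k')\,\Delta(k')\,d\sigma(k'),\qquad V(q)=\sum_rV_re^{iq\cdot r}.\tag{15}$$

Let $\lambda_S$ and $\lambda_T$ be the suprema of its spectrum on even (singlet) and odd (triplet) functions.

We use the standard weak-coupling criterion [16], which also underlies the analytic part of Ref. [7]. When $U_2$ and all $g_i^2$ are scaled to zero by a common factor at fixed filling, a channel with eigenvalue $\lambda>0$ becomes unstable at $\ln(t_2/T_c)\simeq1/\lambda$. The largest eigenvalue thus selects the pairing state. For a rigorous version within continuum BCS theory, see Ref. [17]. What we prove below are statements about $K$.

We call a pair $(\Delta_x,\Delta_y)$ a *$p$-wave doublet* if it transforms like $(k_x,k_y)$ and $\Delta_x+i\Delta_y$ has no zero on $\mathcal F$ and winds once around it.

**Result 3.** *Let $0<|c|<2$ and $\delta>0$. There is a single mediator, and also a finite mixture of cubic mediators, such that for every $U_2$ above a threshold*

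$$\lambda_T>0,\qquad\lambda_S\le\delta\,\lambda_T,$$

*and the leading triplet eigenspace is a $p$-wave doublet.*

We first solve the problem for an interaction on three shells. For real $\Delta$, write $[f]=\int f\Delta\,d\sigma$. Then

$$-\langle\Delta,K\Delta\rangle=\sum_rV_r\left([\cos k\cdot r]^2+[\sin k\cdot r]^2\right).$$

On $\mathcal F$ we have $\cos2k_x-\cos2k_y=2c\,(c_x-c_y)$. For even $\Delta$ this gives

$$\begin{aligned}-\langle\Delta,K\Delta\rangle={}&(V_0+c^2V_1)[1]^2+(V_1+4c^2V_3)[c_x-c_y]^2\\&+4V_2\left([c_xc_y]^2+[s_xs_y]^2\right)+V_3[\cos2k_x+\cos2k_y]^2 .\end{aligned}\tag{16}$$

Odd functions split into two equivalent sectors. Consider the sector odd in $k_x$, and put $\alpha=[s_xc_x]$ and $\beta=[s_xc_y]$. Since $c\,[s_x]=\alpha+\beta$,

$$-\langle\Delta,K\Delta\rangle=\frac{2V_1}{c^2}(\alpha+\beta)^2+8V_3\alpha^2+4V_2\beta^2 .\tag{17}$$

The functions $s_xc_x$ and $s_xc_y$ are linearly independent on $\mathcal F$ for $c\neq0$, so $(\alpha,\beta)$ ranges over the plane.

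Suppose that $V_2\ge0$, $V_3>0$ and $V_0\ge-c^2V_1$. Minimizing Eq. (17) at fixed $\alpha+\beta$ shows that the triplet channel is attractive, while no singlet channel is, throughout the window

$$4c^2\,\frac{V_2V_3}{V_2+2V_3}<-V_1\le4c^2V_3 .\tag{18}$$

This window is nonempty for every $c\ne0$, and $V^c$ lies at its upper end.

For $V^c$, Eq. (17) becomes $\langle\Delta,K\Delta\rangle=8v[f_1][f_2]$, with $f_1=s_xc_y$ and $f_2=s_x(2c_x-c_y)$. The only positive eigenvalue in this sector and its eigenfunction are

$$\lambda_T=4v\left(\|f_1\|\|f_2\|+\langle f_1,f_2\rangle\right),\qquad \Delta_x=s_x\big(2c_x+(R-1)c_y\big),\qquad R=\frac{\|f_2\|}{\|f_1\|},\tag{19}$$

where the norms are those of $L^2(\mathcal F,d\sigma)$.

Next we show that $\Delta_x$ has no extra nodes. The factor multiplying $s_x$ is linear in $u=c_x\in[c-1,1]$. It is positive at both endpoints precisely when

$$R>3-2c\qquad\text{and}\qquad(1-c)R<3-c .\tag{20}$$

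Put $\xi=u-c/2$, $L=1-c/2$ and $M=1+c/2$. The measure $s_x^2\,d\sigma$ is proportional to $\Omega\,du$, where

$$\Omega=\left[\frac{(L-\xi)(M+\xi)}{(M-\xi)(L+\xi)}\right]^{1/2},\qquad R^2=\frac{\int(3u-c)^2\,\Omega\,du}{\int(c-u)^2\,\Omega\,du}.$$

The second inequality in Eq. (20) is automatic for $c\ge1$. For $c<1$, we use

$$(3-c)^2(c-u)^2-(1-c)^2(3u-c)^2=4c(1-u)\big(c(2-c)-(3-2c)u\big).$$

The weight $(1-u)\Omega$ is decreasing, so the mean of $u$ under it is below $c/2$. The integral of the right side against $\Omega$ is then positive, as required.

For the first inequality, we use

$$(3u-c)^2-(3-2c)^2(c-u)^2=4c(L+\xi)\big((3-c)\xi-\tfrac12c(1-c)\big).$$

Here $(L+\xi)\Omega=(M+\xi)\Omega_0$ with $\Omega_0=[(L^2-\xi^2)/(M^2-\xi^2)]^{1/2}$. The weight $\Omega_0$ is a semicircle multiplied by an increasing function of $|\xi|$, so its normalized second moment is at least $L^2/4$. The mean of $\xi$ under $(L+\xi)\Omega$ is therefore at least $L^2/(4M)$.

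It remains to check that $(3-c)L^2/(4M)>c(1-c)/2$. This is clear for $c\ge1$. For $c<1$ the left side exceeds $(2-c)^2/12$, and $(2-c)^2-6c(1-c)=7c^2-10c+4>0$.

Equation (20) thus holds for all $0<c<2$. It follows that $\Delta_x+i\Delta_y$ is homotopic to $s_x+is_y$ through nonvanishing functions, and winds once.

Finally, we include the error of Result 1 through the following stability property. Let $K$ and $K'$ have continuous, real, symmetric, $D_4$-invariant kernels with

$$\sup_k\|K'(k,\cdot)-K(k,\cdot)\|_{L^2}\le\epsilon .\tag{21}$$

Suppose that the largest eigenvalue of $K$ is positive and that its eigenspace is irreducible. Equation (21) bounds the operator norm of $K'-K$ by $\sigma(\mathcal F)^{1/2}\epsilon$. For small $\epsilon$, the leading eigenspace of $K'$ therefore carries the same representation, and its eigenvalue and eigenfunctions move by $O(\epsilon)$. The identity $\Delta=K'\Delta/\lambda$ turns closeness in $L^2$ into uniform closeness. In particular, winding numbers are preserved.

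We apply this to the odd part of the kernel, which does not involve $V_0$. In the even sector, Eq. (16) gives $\lambda_S\le\sigma(\mathcal F)\,\|V-V^c\|$ whenever $V_0\ge4c^4v$. Taking the error in Result 1 small enough proves Result 3.

It is useful to evaluate Eq. (19) near half filling. We have $f_2=2cs_x-3f_1$, and as $c\to0$, $\langle s_x,f_1\rangle\to0$ and $\|s_x\|^2\to1/(\pi^2t_2)$. Hence

$$\lambda_T\simeq\frac{8c^2v}{3\pi^2t_2}=\frac{2|V_1|}{3\pi^2t_2}.\tag{22}$$

This is one third of the $p$-wave eigenvalue that the attraction $V_1$ would give by itself.

One fixed mixture can also cover any range $c_0\le|c|\le c_1$ with $0<c_0<c_1<2$. For $V_1<0$, $V_2=0$ and $V_3\ge|V_1|/(4c_0^2)$, Eq. (18) holds on the whole range. Result 2(a) and compactness then give a mixture with $\lambda_S\le\delta\lambda_T$ throughout.

## IV. Arbitrary Pairing States

With tetragonal mediators, we can prescribe the gap function itself.

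**Result 4.** *Let $0<|c|<2$. Let $\mathcal E$ be a space of real-analytic real functions on $\mathcal F$ that carries an irreducible representation of $D_4$. There are a finite mixture of tetragonal mediators and a value of $U_2$ for which the leading eigenvalue of $K$ is positive and its eigenspace carries the same representation. The normalized eigenfunctions can be made as close as desired to $\mathcal E$, uniformly on $\mathcal F$.*

For example, let $\varphi$ be the polar angle about the center of the Fermi surface, and take $\mathcal E={\rm span}(\cos m\varphi,\sin m\varphi)$ with $m$ odd. The leading instability is then a triplet whose chiral combination is fully gapped and has winding number $m$.

The proof builds a kernel from local projectors, in the spirit of a parent Hamiltonian [18], and then shows that this kernel comes from a potential.

Parametrize $\mathcal F$ by a periodic coordinate $\theta$ with $d\theta=d\sigma$. The group $D_4$ acts on $\theta$ by translations and reflections. Fix a small length $\ell$. Let $P_s$ be the orthogonal projector onto the functions of $\mathcal E$ restricted to the arc $[s,s+\ell]$, and set

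$$T=\frac1\ell\oint P_s\,ds .\tag{23}$$

By analyticity, the Gram matrix of $\mathcal E$ on each arc is invertible. The kernel of $T$ is therefore continuous. It is also real, symmetric and $D_4$ invariant, and it vanishes for $|\theta-\theta'|\ge\ell$.

We have $\langle f,Tf\rangle\le\ell^{-1}\oint ds\int_s^{s+\ell}|f|^2d\theta=\|f\|^2$. Equality holds exactly when $f$ agrees with an element of $\mathcal E$ on almost every arc. By analyticity, overlapping arcs select the same element. The largest eigenvalue of $T$ is thus $1$, and its eigenspace is $\mathcal E$.

Multiply the kernel by a continuous cutoff, a function of $|\theta-\theta'|$ that vanishes at $0$ and equals $1$ outside a small neighborhood of $0$. The resulting kernel $T'$ is arbitrarily close to $T$ in the sense of Eq. (21).

We claim that $T'(k,k')$ depends only on $k-k'$ modulo reciprocal lattice vectors. The curvature of $\mathcal F$ is proportional to $c_xs_y^2+c_ys_x^2=c(1-c_xc_y)>0$, so $\mathcal F$ is strictly convex. It lies in the square $|k_x|,|k_y|\le k_0=\arccos(c-1)<\pi$. Choose $\ell$ so small that points with $|\theta-\theta'|<\ell$ are not antipodal and are less than $2\pi-2k_0$ apart.

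Take two distinct points $k,k'$ of this kind, and suppose that $p-p'\equiv k-k'$ with $p,p'\in\mathcal F$. The bound on their distance excludes umklapp, so $p-p'=k-k'$. A strictly convex curve has at most two chords equal to a given nonzero vector. Here these are $(k,k')$ and $(-k',-k)$, and $T'$ takes the same value on both. On every class of pairs that contains no such $(k,k')$, $T'$ vanishes. This proves the claim.

Consequently, $V(k-k')=-T'(k,k')$ defines a continuous function on a closed subset of the Brillouin zone. Extend it continuously, average it over $D_4$, and approximate it uniformly by a symmetric trigonometric polynomial. Result 2(a) approximates the off-site coefficients of this polynomial in norm, and $U_2$ supplies the constant term. The stability property of Section III completes the proof.

## V. The Obstruction at Half Filling

Odd gap functions vanish at the saddle points $(\pi,0)$ and $(0,\pi)$, so they miss the van Hove enhancement [19]. This alone does not exclude triplets, because repulsion can force the singlets to vanish there too. Positivity arguments favor singlets when $V(q)$ is attractive at all momenta [20]. The following result needs no assumption on signs.

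**Result 5.** *Let $V$ be any real, $D_4$-symmetric interaction with $\sum_r|V_r|\ln(2+|r|)<\infty$. Then $\lambda_T(c)$ has a finite limit $\lambda_T(0)$ as $c\to0$. If $\lambda_T(0)>0$, then*

$$\liminf_{c\to0}\lambda_S(c)>\lambda_T(0).$$

No fixed interaction can therefore keep the triplet leading, with a nonvanishing coupling constant, all the way to half filling. By Eqs. (3) and (8), the hypothesis holds for every finite mixture considered above.

We first take the limit in the triplet sector, where $K=-\sum_rV_r|\sin k\cdot r\rangle\langle\sin k\cdot r|$. Let $0\le c\le1$ and consider the octant $0\le k_y\le k_x$; the other octants are equivalent. There

$$d\sigma=\frac{dk_y}{8\pi^2t_2\,s_x},\qquad s_x\ge s_y,$$

where the inequality follows from $|c_x|\le c_y$. The distance to $(\pi,0)$ is at most $Cs_x$, so $|\sin k\cdot r|\le\min(1,C|r|s_x)$. It follows that

$$\frac{\sin^2(k\cdot r)}{s_x}\le\min\left(\frac1{s_y},\,C|r|\right).\tag{24}$$

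The integral of the right side over $0\le k_y\le\pi/2$ is $O(\ln(2+|r|))$.

Now regard the functions $\sin(k\cdot r)\sqrt{d\sigma/dk_y}$ as elements of a fixed $L^2$ space on each octant. By dominated convergence they converge as $c\to0$. The triplet operator then converges in norm to the compact triplet operator at $c=0$, which proves the first assertion.

At $c=0$, the Fermi surface consists of two loops $\mathcal L_\pm$, given by $k=(\theta,\pi\mp\theta)$. On each loop, inversion acts as $\theta\to-\theta$, and

$$d\sigma=\frac{d\theta}{8\pi^2t_2|\sin\theta|},\qquad e^{ik\cdot r}=(-1)^ye^{i(x\mp y)\theta}.$$

For odd $\Delta$, let $\gamma_n^\pm=\int_{\mathcal L_\pm}\sin(n\theta)\,\Delta\,d\sigma$. The term that couples the loops is proportional to $\sum_rV_r\gamma^+_{x-y}\gamma^-_{x+y}$. It vanishes because the summand is odd under $x\leftrightarrow y$. The two loops are equivalent, so a leading triplet eigenfunction can be taken on $\mathcal L_+$ alone.

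For a function of either parity on $\mathcal L_+$, write $\Delta=4\pi t_2|\sin\theta|\,F(\theta)$, where $F=\sum_nF_ne^{in\theta}$ is a trigonometric polynomial. With $W_n=\sum_{x-y=n}V_r$, we have

$$\langle\Delta,K\Delta\rangle=-\sum_nW_n|F_n|^2 .\tag{25}$$

The Fourier series $|\sin\theta|=\frac1\pi\sum_{m\ne0}|1-e^{2im\theta}|^2/(4m^2-1)$ gives

$$\|\Delta\|^2=4t_2\sum_{m\ne0}\sum_n\frac{|F_n-F_{n+2m}|^2}{4m^2-1}.\tag{26}$$

Take an odd $F$, so that $F_{-n}=-F_n$, and replace each $F_n$ by $|F_n|$. This produces an even function $\tilde F$, and hence a singlet $\tilde\Delta$. Equation (25) is unchanged. No term in Eq. (26) increases, and the terms with $m=-n$ drop to zero. Therefore

$$\|\tilde\Delta\|^2\le\|\Delta\|^2-16t_2\sum_{n\ne0}\frac{|F_n|^2}{4n^2-1}.\tag{27}$$

Suppose that $\lambda_T(0)>0$, and approximate the normalized leading eigenfunction in $L^2(d\sigma)$ by odd functions of the above form. Each $F_n=-i\gamma_n^+$ is a continuous functional of odd $\Delta$, and at least one of them is nonzero in the limit. The reduction in Eq. (27) thus stays bounded away from zero. Some $\tilde\Delta$ therefore has a Rayleigh quotient strictly above $\lambda_T(0)$.

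For small $c>0$, use the even trial function $4\pi t_2|s_x|\tilde F(k_x)$ in the quadrants $k_xk_y>0$, and zero elsewhere. In the octant coordinates above, the factor $|s_x|$ cancels the singularity of $d\sigma$. By dominated convergence, the Rayleigh quotient of this function tends to that of $\tilde\Delta$. This proves Result 5.

## VI. Discussion

Our results concern the leading-order Cooper operator for nearest-neighbor hopping and a spin-independent interaction. The weak-coupling limit is taken at fixed $c\ne0$. At finite coupling, higher-order vertices contribute, and density waves compete close to half filling. Result 5 therefore does not conflict with the intermediate-coupling findings of Refs. [11,12], which also use different dispersions. As usual in two dimensions, $T_c$ is a pairing scale and not a temperature of long-range order.

We do not claim to improve the transition temperatures estimated in Ref. [7]. The useful part of the mediated interaction is small compared with its on-site part, which $U_2$ must compensate. For the mixture in Eq. (6), the mediated on-site attraction is $(3384+48c^2)v$. For the single mediator, Eqs. (11) and (22) and the estimate $\sigma(\mathcal F)=O(t_2^{-1}\ln(1/|c|))$ show that $t^2\ll c^2/\ln(1/|c|)$ suffices near half filling, and $v$ scales as $g^2t^4$. Finding the largest $T_c$ at finite coupling is a separate problem.

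The single-mediator scheme is the simplest of our constructions to implement. It requires an anisotropic lattice, a barrier on each side of the 2D plane, and control of the mediator density. The contact repulsion has only to exceed a threshold.

In summary, the $p$-wave phase of mediated $SU(2)$ fermions extends at weak coupling to every filling except one half, and one mediator species suffices. Tuning both density and anisotropy gives access to every square-symmetric interaction and every analytic gap function. At half filling, an attractive triplet channel is always accompanied by a more attractive singlet channel.

## References

[1] A. J. Leggett, Rev. Mod. Phys. **47**, 331 (1975).

[2] N. Read and D. Green, Phys. Rev. B **61**, 10267 (2000).

[3] Y. Nishida, Ann. Phys. (N.Y.) **324**, 897 (2009).

[4] Z. Wu and G. M. Bruun, Phys. Rev. Lett. **117**, 245302 (2016); J. M. Midtgaard, Z. Wu, and G. M. Bruun, Phys. Rev. A **94**, 063631 (2016).

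[5] M. A. Caracanhas, F. Schreck, and C. Morais Smith, arXiv:1701.04702.

[6] J. Okamoto, L. Mathey, and W.-M. Huang, arXiv:1701.03273.

[7] S. Kelly and S.-W. Tsai, arXiv:1710.06458.

[8] B. J. DeSalvo, K. Patel, G. Cai, and C. Chin, Nature **568**, 61 (2019); H. Edri *et al.*, Phys. Rev. Lett. **124**, 163401 (2020).

[9] J. Argüello-Luengo, A. González-Tudela, and D. González-Cuadra, arXiv:2203.17022.

[10] R. Micnas, J. Ranninger, and S. Robaszkiewicz, Rev. Mod. Phys. **62**, 113 (1990); W.-M. Huang, C.-Y. Lai, C. Shi, and S.-W. Tsai, arXiv:1303.7468.

[11] Z. Cao, J. Li, J. Su, T. Ying, and H.-K. Tang, Phys. Rev. B **111**, 024509 (2025).

[12] S. Tan, J. Liu, M. Zeng, T. Ying, Z. Cao, and H.-K. Tang, arXiv:2601.11267.

[13] J. Zhang, S. Tewari, and V. W. Scarola, arXiv:2106.04583.

[14] V. Heine and J. H. Samson, J. Phys. F **10**, 2609 (1980); **13**, 2155 (1983).

[15] M. L. Glasser and J. Boersma, J. Phys. A **33**, 5017 (2000); G. S. Joyce, J. Phys. A **35**, 9811 (2002).

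[16] R. Shankar, Rev. Mod. Phys. **66**, 129 (1994); S. Raghu, S. A. Kivelson, and D. J. Scalapino, Phys. Rev. B **81**, 224505 (2010).

[17] R. L. Frank, C. Hainzl, S. Naboko, and R. Seiringer, J. Geom. Anal. **17**, 559 (2007).

[18] I. Affleck, T. Kennedy, E. H. Lieb, and H. Tasaki, Phys. Rev. Lett. **59**, 799 (1987).

[19] H. Yao and F. Yang, arXiv:1312.0077.

[20] P. M. R. Brydon, S. Das Sarma, H.-Y. Hui, and J. D. Sau, Phys. Rev. B **90**, 184512 (2014).
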